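\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\swapnumbers
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\cO}{\mathcal O}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fb}{\mathfrak b}
\newcommand{\bb}{\mathbf b}
\newcommand{\BS}{Brian\c{c}on-Skoda}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Tr}{Tr}

\title[Log-terminal Singularities and Frobenius]{A Short Proof of the Frobenius Characterizations of Log-terminal Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Smith, Hara, Mehta--Srinivas and Schoutens that three conditions agree for a $\mathbb Q$-Gorenstein singularity in characteristic zero: being log-terminal, being of F-regular type, and being ultra-F-regular. None of the implications is quoted from the literature.

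The first ingredient is a formula for a Frobenius splitting of the reductions of a log-terminal singularity, in terms of one differential form supplied by the Deligne--Illusie decomposition. The second is an elementary construction in characteristic zero. It turns a divisor of discrepancy at most $-1$ into an unsolvable linear system whose Frobenius twists are all solvable up to a fixed multiplier. This one system rules out both F-regular type and ultra-F-regularity.
\end{abstract}

\maketitle

\section{Introduction}

Frobenius detects log-terminal singularities in two ways: on the individual reductions modulo $p$, and on their ultraproduct. Both are contained in the following statement, which is the main theorem of Schoutens' paper \cite{Sch}. The definitions are recalled in \S\ref{s:red} and \S\ref{s:disc}.

\begin{maintheorem}\label{T:main}
For a normal $\mathbb Q$-Gorenstein local domain $R$, essentially of finite type over a field $k$ of characteristic zero, these conditions are equivalent:
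\begin{enumerate}
\item[(1)] $R$ is log-terminal.
\item[(1$'$)] $R$ is of F-regular type (in the weak or in the strong sense).
\item[(2)] $R$ is ultra-F-regular.
\end{enumerate}
\end{maintheorem}

The implication (1$'$)$\implies$(1) is due to Smith \cite{SmRat,SmVan} and Hara--Watanabe \cite{HW}, and its converse to Hara \cite{Ha} and Mehta--Srinivas \cite{MS}. Schoutens quotes these results and deduces (2) from (1$'$). He returns from (2) to (1) in four steps. Ultra-F-regularity ascends to the canonical cover, by local duality. The cover is then generically F-rational, by the theory of test elements. It therefore has rational singularities, by an earlier theorem of his. Finally, Kawamata's criterion applies. The later treatments of ultra-F-regularity in \cite{Yam,TY} extend the theory to pairs, and they too take the comparison between characteristic zero and characteristic $p$ as an input.

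We prove all of Theorem~\ref{T:main} directly, including (1)$\iff$(1$'$). The proof uses no canonical covers, rational singularities, local cohomology, duality or test elements. The agreement of weakly and strongly F-regular type, which \cite{Sch} takes from a theorem of MacCrimmon, comes out of the argument. Theorem~\ref{T:main} is a formal consequence (\S\ref{s:proof}) of the next two results, in which $R$ is as above.

\subsection*{Ingredient 1: A Splitting}
The first result is Hara's theorem, in a form which involves only the first power of Frobenius.

\begin{maintheorem}\label{T:split}
Suppose that $R$ is log-terminal, and let $0\neq c\in R$. There are a presentation $R=A_\fp$ and a model of $A$ containing $c$, such that every reduction $A_\kappa$ is strongly F-regular and has a $p^{-1}$-linear endomorphism $\phi$ with $\phi(c)=1$, where $p=\operatorname{char}\kappa$.
\end{maintheorem}

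\subsection*{Ingredient 2: An Obstruction}
For a matrix $\Gamma$, let $\Gamma^{[q]}$ be the matrix of $q$-th powers of its entries.

\begin{maintheorem}\label{T:obs}
Suppose that $R$ is not log-terminal, and let $R=A_\fp$ be any presentation. There are a finitely generated subring $B\subset A$, a non-zero $c\in B$ and a linear system $\Gamma T=\bb$ over $B$, such that
\begin{enumerate}
\item[(i)] $\Gamma T=\bb$ has no solution in $R$;
\item[(ii)] $\Gamma^{[q]}T=c\,\bb^{[q]}$ has a solution in $B/pB$, for every prime $p$ and every power $q$ of $p$.
\end{enumerate}
\end{maintheorem}

\subsection{Remark on what is used}
Apart from textbook material, such as Serre vanishing and generic freeness, Theorem~\ref{T:split} uses resolution of singularities and the Deligne--Illusie decomposition (\S\ref{s:cartier}). Theorem~\ref{T:obs} uses only Noether normalization, weak approximation and the field trace. Condition (2) requires the flatness of the non-standard hull (\S\ref{s:hull}), and condition (1$'$) requires two basic facts about F-regular rings (\S\ref{s:Freg}).

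\subsection{Remark on earlier work}
The strategy for Theorem~\ref{T:split} is that of \cite{Ha,MS}: on a log resolution, perturb by an ample divisor, and study the Cartier operator by means of \cite{DI} and Serre vanishing. Playing these last two against each other goes back to Raynaud's proof of Kodaira vanishing in \cite{DI}. Lemma~\ref{L:lift} is a variant of Hara's key lemma in \cite[\S3]{Ha}. Our simplification is to lift a single form and to check the result only away from the boundary. This removes the Cartier isomorphism and the Akizuki--Nakano theorem for $\mathbb Q$-divisors, the induction through the sheaves of closed and exact forms, and the iteration of Frobenius. The estimate \eqref{eq:ineq} is the familiar one behind \cite{HW}, and taking an ultraproduct of splittings is the idea of \cite{Sch}.

Theorem~\ref{T:obs} rests on a converse to the \BS\ theorem for the canonical module (Proposition~\ref{P:BS}), which we have not found in the literature. The link between \BS\ and rational singularities is due to Lipman and Teissier \cite{LT}; for a converse on surfaces, see \cite{Li}. The passage from integral dependence to Frobenius powers is the pigeonhole argument of Hochster and Huneke \cite[Theorem 5.4]{HH90}. The volume form of a Noether normalization is also used by Ajit and Apsley \cite[\S3]{AA}, in characteristic $p$, to compare splittings with discrepancies.

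\subsection{Remark on the base field}
In \cite{Sch}, ultra-F-regularity is defined over $\mathbb C$, and other fields are handled by extension of scalars. The definition in \S\ref{s:hull} makes sense over any $k$ and is the one of \cite{Sch} when $k=\mathbb C$. Extending scalars first leads to the same notion, because Theorem~\ref{T:main} applies over both fields and condition (1) is insensitive to the extension.

\section{Reductions and Hulls}\label{s:red}

From now on, $R$ and $k$ are as in Theorem~\ref{T:main}. A \emph{presentation} of $R$ is an equality $R=A_\fp$, with $A\subset R$ a finitely generated $k$-algebra and $\fp$ a prime ideal of $A$.

\subsection{F-regular Rings}\label{s:Freg}
Let $D$ be a reduced algebra of finite type over a perfect field of characteristic $p$, and let $q$ denote a power of $p$. An additive map $\phi\colon D\to D$ is \emph{$q^{-1}$-linear} if $\phi(x^qy)=x\phi(y)$ for all $x,y$. Such a map extends to every localization of $D$. The ring $D$ is \emph{strongly F-regular} if each non-zerodivisor is sent to $1$ by a $q^{-1}$-linear map, for some $q>1$. It is \emph{weakly F-regular} if all its ideals are tightly closed. We use two standard facts, in which $c$ is a non-zerodivisor.
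\begin{enumerate}
\item[(a)] If $D_c$ is regular and $\phi(c)=1$ for some $p^{-1}$-linear $\phi$, then $D$ is strongly F-regular. Strongly F-regular rings are weakly F-regular \cite[Theorems 3.1 and 3.3]{HH89}.
\item[(b)] If $D$ is weakly F-regular, then zero is tightly closed in every finitely generated $D$-module \cite[Proposition 8.7]{HH90}. Thus, if $\Gamma^{[q]}T=c\,\bb^{[q]}$ is solvable in $D$ for all $q$, then so is $\Gamma T=\bb$.
\end{enumerate}

\subsection{Models}\label{s:model}
A \emph{model} of $A$ consists of a finitely generated subring $Z\subset k$ and a flat, finitely generated $Z$-subalgebra $A_Z\subset A$ with $A_Z\otimes_Zk=A$. A \emph{reduction} is a ring $A_\kappa:=A_Z\otimes_Z\kappa$, where $Z\to\kappa$ is a homomorphism to a perfect field of positive characteristic. If $\kappa$ is a quotient of $Z$, we call $A_\kappa$ a \emph{closed fibre}. The ring $R$ is of \emph{strongly} (respectively, \emph{weakly}) \emph{F-regular type} if, for some presentation and some model, all closed fibres are strongly (respectively, weakly) F-regular. Asking this only over a dense open subset of $\Spec Z$ amounts to the same, since we may invert an element of $Z$.

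By enlarging $Z$, we can make $A_Z$ contain any given finite subset of $A$. This replaces a closed fibre $D$ by rings $D'=D\otimes_\kappa\kappa'$ with $\kappa'/\kappa$ finite, and so it preserves weak F-regularity. Indeed, $D'$ is finite \'etale over $D$, so the Frobenius functors of $D$ and $D'$ agree on $D'$-modules; and a non-zerodivisor of $D'$ divides one of $D$, namely its norm. Hence the conclusion of (b) passes from $D$ to $D'$.

\subsection{Hulls and Ultra-Frobenii}\label{s:hull}
Fix an embedding of $k$ in an ultraproduct $\mathbb K$ of algebraically closed fields $k_w$ of characteristics $p_w>0$. One exists by the compactness theorem. For $k=\mathbb C$, take an isomorphism with an ultraproduct of the fields $\overline{\mathbb F}_p$.

A finitely generated ring is finitely presented. Therefore a homomorphism from it to an ultraproduct is induced by homomorphisms to almost all of the factors. In particular, a model comes with maps $Z\to k_w$, and hence with reductions $A_w:=A_{k_w}$, for almost all $w$. Fix a prime $\mathfrak P$ of $A\otimes_k\mathbb K$ lying over $\fp$. By \cite{DS}, the ultraproduct $A_\infty$ of the $A_w$ is faithfully flat over $A\otimes_k\mathbb K$, and $\mathfrak PA_\infty$ is an ultraproduct of primes $\mathfrak P_w\subset A_w$. The ultraproduct $R_\infty$ of the rings $R_w:=(A_w)_{\mathfrak P_w}$ is the \emph{non-standard hull} of $R$. It does not depend on the presentation or the model (see \cite{SchNS}). The map $R\to R_\infty$ is flat and local, and hence pure.

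A choice of powers $q_w>1$ of the $p_w$ determines an \emph{ultra-Frobenius} $\varphi\colon R\to R_\infty$, the restriction to $R$ of the ultraproduct of the maps $x\mapsto x^{q_w}$. Write $\varphi_*R_\infty$ for $R_\infty$ regarded as an $R$-module through $\varphi$. Then $R$ is \emph{ultra-F-regular} if for each $c\neq0$ in $R$ there is a $\varphi$ for which
\[
c\varphi\colon R\to\varphi_*R_\infty\colon x\mapsto c\,\varphi(x)
\]
is pure, that is, stays injective after tensoring with any $R$-module.

\section{Splitting Log-terminal Singularities}

\subsection{Discrepancies}\label{s:disc}
Let $K$ be the fraction field of $R$, of transcendence degree $n$ over $k$. A \emph{form} is an element of the one-dimensional $K$-vector space $\Omega^n_{K/k}$. The canonical module $\omega_R$ consists of the forms with no pole along any prime divisor of $\Spec R$. If $E$ is a prime divisor on a normal variety with function field $K$, and $v=\ord_E$ is the corresponding \emph{divisorial valuation}, put
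\[
\ell_v(\eta):=1+\ord_E(\eta).
\]
Since $R$ is $\mathbb Q$-Gorenstein, we can fix $r\geq1$ such that each non-zero form $\eta$ satisfies $r\dv(\eta)=\dv(f)$ on $\Spec R$, for some $f\in K$. If $v\geq0$ on $R$, its \emph{log discrepancy}
\[
a(v):=\ell_v(\eta)-v(f)/r
\]
does not depend on $\eta$ or $f$. It equals $1$ for a prime divisor of $\Spec R$. The ring $R$ is \emph{log-terminal} if $a(v)>0$ for all such $v$. It is equivalent to ask this for the exceptional divisors of one log resolution \cite[\S2.3]{KM}.

\subsection{The Cartier Operator}\label{s:cartier}
Let $Y$ be smooth of pure dimension $n$ over a perfect field $\kappa$ of characteristic $p$, with absolute Frobenius $F$. The Cartier operator $C\colon F_*\Omega^n_Y\to\Omega^n_Y$ is an $\cO_Y$-linear surjection whose kernel is the sheaf of exact forms \cite[Theorem 1.2]{DI}. It extends to rational forms by the rule $C(t^p\xi)=tC(\xi)$. Since it preserves regular forms, $\ord_E(C\xi)\geq\lfloor\ord_E(\xi)/p\rfloor$ for each prime divisor $E$ of $Y$. With $v=\ord_E$, this gives
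\begin{equation}\label{eq:ineq}
\ell_v(C\xi)\geq\ell_v(\xi)/p.
\end{equation}

Now let $E$ be a simple normal crossings divisor on $Y$. Assume that $p>n$ and that $(Y,E)$ lifts to a smooth scheme with a relative simple normal crossings divisor over $W_2(\kappa)$. The theorem of Deligne and Illusie \cite[4.2.3]{DI} gives an isomorphism
\begin{equation}\label{eq:DI}
\bigoplus_j\Omega^j_Y(\log E)[-j]\longrightarrow F_*\Omega^\bullet_Y(\log E)
\end{equation}
in the derived category of $\cO_Y$-modules, which induces the inverse Cartier isomorphism on cohomology sheaves. Its top component yields a converse to \eqref{eq:ineq}.

\begin{lemma}\label{L:lift}
Let $(Y,E)$ be as in \eqref{eq:DI}, with $U:=Y\setminus E$ affine. Let $E_i$ be the components of $E$ and $v_i$ their valuations. Let $\eta$ be a nowhere vanishing $n$-form on $U$, and let $g_i\leq p\,\ell_{v_i}(\eta)$ be integers. Suppose that none of the sheaves
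\[
\mathcal K^j:=\Omega^j_Y(\log E)\bigl(-\textstyle\sum g_iE_i\bigr)
\]
has higher cohomology. Then $\eta=C\xi$ for some $n$-form $\xi$ on $U$ with $\ell_{v_i}(\xi)\geq g_i$ for all $i$.
\end{lemma}

\begin{proof}
The $\mathcal K^j$ form a complex under exterior differentiation, because the twist is supported on $E$. Put $L:=\cO_Y(-\sum\ell_{v_i}(\eta)E_i)$, so that $\eta$ is a global section of $\Omega^n_Y(\log E)\otimes L$. Tensoring \eqref{eq:DI} with $L$ and using the projection formula, we obtain
\[
\Omega^n_Y(\log E)\otimes L\,[-n]\longrightarrow F_*\bigl(\Omega^\bullet_Y(\log E)\otimes L^p\bigr)\subset F_*\mathcal K^\bullet,
\]
where the inclusion holds because $g_i\leq p\,\ell_{v_i}(\eta)$. The image of $\eta$ is a class in $\mathbb H^n(Y,\mathcal K^\bullet)$ whose restriction to $U$ is
\[
C^{-1}(\eta)\in\Omega^n(U)/d\Omega^{n-1}(U).
\]
As the $\mathcal K^j$ have no higher cohomology, this class is represented by a global section $\xi$ of $\mathcal K^n$. Then $\ell_{v_i}(\xi)\geq g_i$, and $C\xi=\eta$ on $U$.
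\end{proof}

\subsection{Proof of Theorem~\ref{T:split}}
Choose a presentation with $A$ normal and $c\in A$, together with a non-zero form $\eta$ and an element $f\in A$ such that $r\dv(\eta)=\dv(f)$ on $X:=\Spec A$. If $\phi(cc')=1$, then $x\mapsto\phi(c'x)$ sends $c$ to $1$. So we may replace $c$ by a non-zero multiple, and assume that $f$ divides $c$ and that $U:=\Spec A_c$ is smooth. Then $\eta$ generates $\Omega^n_U$.

\smallskip
\emph{An ample divisor.} By \cite{Hi}, a sequence of blow-ups with centres outside $U$ produces a smooth $Y\to X$ on which $E:=Y\setminus U$ is a simple normal crossings divisor. Let $E_i$ be its components and $v_i$ their valuations, and put
\[
\ell_i:=\ell_{v_i}(\eta),\qquad a_i:=\ell_i-v_i(f)/r.
\]
If $a_i\leq0$, then the image of $E_i$ does not contain $\fp$. After shrinking $X$, we therefore have $a_i>0$ for all $i$. The divisor $N:=\sum(\lceil a_i\rceil-1)E_i$ is then effective and exceptional, so that $H^0(Y,\cO_Y(N))=A$.

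The exceptional divisors of the blow-ups provide an ample divisor $-\sum b_iE_i$ on $Y$. Subtracting a multiple of $\dv(c)$, we may assume that all $b_i>0$. Choose a multiple $m$ of $r$ with $b_i<ma_i$ for all $i$, and put $h_i:=b_i+mv_i(f)/r$. The divisor $H:=-\sum h_iE_i$ is ample, since it differs from the previous one by $\dv(f^{m/r})$. By construction, $\ell_i-a_i<h_i/m<\ell_i$. Hence every large prime $p$ satisfies, with $s:=\lfloor p/m\rfloor$,
\begin{equation}\label{eq:room}
p(\ell_i-a_i)+v_i(c)<sh_i\leq p\,\ell_i\qquad\text{for all }i.
\end{equation}

\emph{The model.} Spread out these data over a ring $Z$ which is smooth over $\mathbb Z$. Thus $Y_Z$ is smooth over $Z$ and projective over $A_Z$; the divisor $E$ has relative simple normal crossings and complement $\Spec(A_Z)_c$; the divisor $H$ is ample; and $c$ and $\eta$ have the same divisors as on $Y$. After inverting an element of $Z$, we have $H^0(Y_Z,\cO(N))=A_Z$, and by generic freeness the higher cohomology of $\cO(N)$ is $Z$-free. By Serre vanishing on $Y_Z$, there is an $s_0$ such that the sheaves $\Omega^j_{Y_Z/Z}(\log E)(sH)$ have no higher cohomology for $s\geq s_0$. Finally, invert in $Z$ the finitely many primes $p$ for which $p\leq n$, or $\lfloor p/m\rfloor<s_0$, or \eqref{eq:room} fails.

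Let $Z\to\kappa$ be a map to a perfect field of characteristic $p$, and let $s=\lfloor p/m\rfloor$. The map lifts to $W_2(\kappa)$ because $Z$ is smooth, so $(Y_\kappa,E_\kappa)$ lifts as well. The \v Cech complex shows that the cohomology of a vector bundle on $Y_Z$ commutes with base change whenever its higher cohomology is $Z$-flat. Hence the sheaves $\Omega^j_{Y_\kappa}(\log E)(sH)$ have no higher cohomology, and
\begin{equation}\label{eq:sections}
H^0(Y_\kappa,\cO(N))=A_\kappa.
\end{equation}

\emph{The splitting.} On $Y_\kappa$, let $v_i$ denote the order along any component of the reduction of $E_i$. By the second inequality in \eqref{eq:room}, Lemma~\ref{L:lift} applies with $g_i=sh_i$. It gives a form $\xi$ on $U_\kappa$ with $C\xi=\eta$ and $\ell_{v_i}(\xi)\geq sh_i$. For $x\in A_\kappa$, put
\[
\phi(x):=\frac{C(x\xi/c)}{\eta}\in\cO(U_\kappa).
\]
This map is $p^{-1}$-linear and $\phi(c)=1$. By \eqref{eq:ineq} and the first inequality in \eqref{eq:room},
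\[
v_i(\phi(x))\geq\frac{sh_i-v_i(c)}{p}-\ell_i>-a_i.
\]
As the left side is an integer (or $\infty$), $\phi(x)$ is a section of $\cO(N)$. So $\phi(x)\in A_\kappa$ by \eqref{eq:sections}. Also by \eqref{eq:sections}, the ring $A_\kappa$ embeds in the regular ring $(A_\kappa)_c$. It is therefore strongly F-regular by \S\ref{s:Freg}(a). \qed

\section{A Brian\c{c}on-Skoda Obstruction}

The constructions in this section take place in characteristic zero. We first produce a form $z$ which vanishes to the same order as the $d$-th power of a $d$-generated ideal $I$, but which does not lie in $I\omega$.

\begin{proposition}\label{P:BS}
If $R$ is not log-terminal, there are a localization $S$ of $R$ at a prime, an ideal $I=(y_1,\dots,y_d)S$ with $d\geq1$ and all $y_i\neq0$, and a form $z\in\omega_S\setminus I\omega_S$, such that $r\dv(z)=\dv(g)$ on $\Spec S$ for some $g\in S$ integral over $I^{dr}$.
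\end{proposition}

\begin{proof}
Let $v$ be a divisorial valuation, non-negative on $R$, with $a(v)\leq0$. Let $S$ be the localization of $R$ at the centre of $v$, and let $d:=\dim S\geq1$. Lift a transcendence basis of the residue field of $S$ to elements $\tau_j\in S$, and replace $k$ by $k(\tau)\subset S$. This changes neither $\omega_S$ nor $a(v)$: wedging with the $d\tau_j$ identifies the new forms with the old ones, and preserves their order at every divisorial valuation trivial on $k(\tau)$. Now $S=D_\fm$, where $D$ is a $d$-dimensional normal domain of finite type over $k$ and $\fm$ is a maximal ideal.

\smallskip
\emph{Coordinates adapted to $v$.} The residue field of $v$ has transcendence degree $d-1$. Lifting a transcendence basis and taking a common denominator, we find $t_1,\dots,t_d\in\fm$ of equal value, such that the residues of $t_2/t_1,\dots,t_d/t_1$ are algebraically independent. Choose a Noether normalization $k[s_1,\dots,s_d]\subset D$ with all $s_i\in\fm$. Let $M$ bound the degrees of the coefficients in integral equations for the $t_i$ over $k[s]$. Fix an integer $M'>\max\{M,v(t_1)\}$, and put
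\[
x_i:=t_i+s_i^{M'},\qquad P:=k[x_1,\dots,x_d].
\]
Then $D$ is finite over $P$. Indeed, let $u$ be a valuation of $K/k$ which is negative somewhere on $D$, and choose $i$ with $u(s_i)$ minimal. Then $u(s_i)<0$, and the integral equation gives $u(t_i)\geq Mu(s_i)$. Hence $u(x_i)=M'u(s_i)<0$. So every valuation ring of $K$ containing $P$ contains $D$, which proves the claim.

The $x_i$ have equal value, and $x_i/x_1$ has the same residue as $t_i/t_1$. Therefore $v_1:=v/v(x_1)$ restricts on $P$ to $\ord$, the order of vanishing at the origin. Let $v_1,\dots,v_l$ be all the extensions of $\ord$ to $K$. They are non-negative on $D$.

\smallskip
\emph{The form $z$.} Put $\eta:=dx_1\wedge\dots\wedge dx_d$, and choose $f\in D$ with $r\dv(\eta)=\dv(f)$ on $\Spec S$. The form $\eta/(x_1\cdots x_d)$ is a wedge of logarithmic differentials, so it has at most a simple pole at $v$. Thus $\ell_v(\eta)\geq d\,v(x_1)$, and the hypothesis $a(v)\leq0$ gives
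\begin{equation}\label{eq:f}
v_1(f)\geq dr.
\end{equation}
By weak approximation, there is a $\gamma\in K$ with
\begin{equation}\label{eq:gamma}
v_1(\gamma-1)>0\qquad\text{and}\qquad v_j(\gamma)\geq d\quad\text{for }j>1.
\end{equation}
Choose a non-zero $b\in P$ with $b\gamma\in D$. After multiplying $b$ by a monomial, we may assume that its lowest degree part contains the monomial $(x_1\cdots x_d)^{t-1}$, for some integer $t\geq1$. Put
\[
y_i:=x_i^t,\qquad z:=b\gamma\eta,\qquad g:=f\,(b\gamma)^r\in D.
\]
Since $\ord(b)=d(t-1)$, it follows from \eqref{eq:f} and \eqref{eq:gamma} that $v_j(g)\geq drt$ for every $j$. So the $i$-th coefficient of the characteristic polynomial of $g$ over $k(x)$, which lies in $P$, has order at least $idrt$. Hence $g$ is integral over $(x_1,\dots,x_d)^{drt}S$, and therefore over $I^{dr}$.

\smallskip
\emph{The trace.} Let $\Tr$ be the trace of $K$ over $k(x)$. We have $\Tr(\zeta/\eta)\in P$ for every $\zeta\in\omega_D$. Indeed, $\eta$ vanishes to order $e-1$ along a prime divisor of $\Spec D$ with ramification index $e$ over $P$. So at each height one prime of $P$, all conjugates of $\zeta/\eta$ have value greater than $-1$, and their sum has no pole.

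Suppose that $z\in I\omega_S$. Then $\theta z\in(y_1,\dots,y_d)\omega_D$ for some $\theta\in1+\fm$. Dividing by $\eta$ and taking traces, we get
\begin{equation}\label{eq:trace}
b\Tr(\theta\gamma)\in(x_1^t,\dots,x_d^t)P.
\end{equation}
Extend $\ord$ to an algebraic closure of $k(x)$, and let $\nu\geq1$ be the number of $k(x)$-embeddings of $K$ in it which induce $v_1$. By \eqref{eq:gamma}, these send $\theta\gamma$ to elements with residue $1$, and all other embeddings send it to elements with residue $0$. So $\Tr(\theta\gamma)-\nu$ has positive order. As $\nu\neq0$ in $k$, the lowest degree part of $b\Tr(\theta\gamma)$ is $\nu$ times that of $b$. It therefore contains $(x_1\cdots x_d)^{t-1}$, contradicting \eqref{eq:trace}.
\end{proof}

\begin{remark}
For the cone $x_1^3+x_2^3+x_3^3=0$, we can take $P=k[x_1,x_2]$ and $r=t=b=\gamma=1$. The proposition then reduces to the familiar fact that $x_3^2$ is integral over $(x_1,x_2)^2$ without lying in $(x_1,x_2)$.
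\end{remark}

\subsection{Proof of Theorem~\ref{T:obs}}
Take $S$, $y_i$, $z$ and $g$ as in Proposition~\ref{P:BS}. Let $e_1,\dots,e_m$ be non-zero generators of the ideal of all $e\in S$ with $\dv(e)\geq\dv(z)$. Then $g$ divides each $e_j^r$ in $S$. Moreover, for $u\in K$, we have $uz\in\omega_S$ if and only if $ue_j\in S$ for all $j$.

The ring $S$ is a localization of $A$. Multiplying first the $y_i$, then $g$, and then the $e_j$ by units of $S$, we may assume that $y_i$, $g$, $e_j$ and $e_j^r/g$ lie in $A$, and that $g$ is integral over $(y_1,\dots,y_d)^{dr}A$. Choose a finitely generated subring $B\subset A$ containing these elements, such that $g$ is integral over $\fb:=(y_1,\dots,y_d)^{dr}B$. Let $\Gamma T=\bb$ be the system
\[
e_{j'}T_{ij}-e_jT_{ij'}=0,\qquad\sum_{i=1}^dy_iT_{ij}=e_j\qquad(1\leq i\leq d,\ 1\leq j,j'\leq m).
\]

Given a solution in $S$, the element $u_i:=T_{ij}/e_j$ is independent of $j$, and $u_iz\in\omega_S$. Then $z=\sum y_iu_iz\in I\omega_S$, which is false. Since $R\subset S$, this proves (i).

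Let $\delta$ be the degree of an integral equation for $g$ over $\fb$. By induction, $g^a\in\fb^{a-\delta+1}$ for $a\geq\delta-1$. So $c:=y_1^{dr\delta}\in\fb^\delta$ satisfies $cg^a\in\fb^{a+1}$ for all $a\geq0$. Given $q$, put $a:=\lfloor q/r\rfloor$. Then
\[
cg^a\in\fb^{a+1}\subset(y_1,\dots,y_d)^{dq}B\subset(y_1^q,\dots,y_d^q)B,
\]
say $cg^a=\sum y_i^q\lambda_i$ with $\lambda_i\in B$. The elements $T_{ij}:=\lambda_ie_j^q/g^a$ lie in $B$, because $e_j^r/g$ does, and they satisfy
\[
e_{j'}^qT_{ij}-e_j^qT_{ij'}=0,\qquad\sum_{i=1}^dy_i^qT_{ij}=c\,e_j^q.
\]
When $q$ is a power of $p$, these equations reduce modulo $p$ to $\Gamma^{[q]}T=c\,\bb^{[q]}$. This proves (ii). \qed

\section{Proof of Theorem~\ref{T:main}}\label{s:proof}

\subsection{The Log-terminal Case}
Suppose that $R$ is log-terminal. By Theorem~\ref{T:split}, it is of strongly, and hence of weakly, F-regular type.

Let $0\neq c\in R$, and let $\varphi$ be the ultra-Frobenius with $q_w=p_w$. Apply Theorem~\ref{T:split} with $\kappa=k_w$ and localize. For almost all $w$, we obtain a $p_w^{-1}$-linear endomorphism of $R_w$ sending $c$ to $1$. The ultraproduct of these is an $R$-linear map $\varphi_*R_\infty\to R_\infty$. Its composite with $c\varphi$ is the natural map $R\to R_\infty$, which is pure. Hence $c\varphi$ is pure, and $R$ is ultra-F-regular.

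\subsection{The Remaining Case}
Suppose that $R$ is not log-terminal. Take any presentation $R=A_\fp$, and let $B$, $c$, $\Gamma$ and $\bb$ be given by Theorem~\ref{T:obs}. By (i), the class $\beta$ of $\bb$ in the cokernel $M$ of $\Gamma$ over $R$ is non-zero.

Let $\varphi$ be any ultra-Frobenius, with exponents $q_w$. The map $B\to R_\infty$ is induced by maps $B\to R_w$. By (ii), the system $\Gamma^{[q_w]}T=c\,\bb^{[q_w]}$ is solvable in almost every $R_w$, so $\varphi(\Gamma)T=c\,\varphi(\bb)$ is solvable in $R_\infty$. This says that the map $M\to M\otimes_R\varphi_*R_\infty$ induced by $c\varphi$ kills $\beta$. Hence $R$ is not ultra-F-regular.

Finally, suppose that $A$ has a model whose closed fibres are weakly F-regular. By \S\ref{s:model}, we may assume that $B\subset A_Z$. Let $M_Z$ be the cokernel of $\Gamma$ over $A_Z$, and write $\beta$ again for the class of $\bb$. By generic freeness, we may assume that $A_Z\beta$, $M_Z/A_Z\beta$ and $A_Z/cA_Z$ are free over $Z$. The first of these is non-zero by (i). So over any closed fibre, $\beta$ remains non-zero and $c$ remains a non-zerodivisor. Together with (ii), this contradicts \S\ref{s:Freg}(b). As the presentation was arbitrary, $R$ is not of weakly F-regular type, and so not of strongly F-regular type either. \qed

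\begin{remark}
If $R$ is log-terminal, then $c\varphi$ is pure for every $c\neq0$ and \emph{every} ultra-Frobenius $\varphi$. Indeed, with $\phi$ as in Theorem~\ref{T:split}, the map $\psi(x):=\phi(cx)$ fixes $1$. So $\psi^{e-1}\circ\phi$ is $p^{-e}$-linear and sends $c$ to $1$, for each $e\geq1$, and the argument above applies. In particular, one may take for $\varphi$ any power of the non-standard Frobenius. It follows that every ideal of $R$ equals its non-standard tight closure in the sense of \cite{SchNS}, an implication which was left open in \cite[\S3]{Sch}.
\end{remark}

\end{document}
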